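\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{assA}{Assumption A}
\newtheorem*{assR}{Assumption R}
\newtheorem*{assK}{Assumption K}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcounter{dr}
\renewcommand{\thedr}{\Roman{dr}}
\newenvironment{derham}[1]
{\refstepcounter{dr}\par\medskip\small\noindent\textbf{3D de Rham setting \thedr: #1.} \ignorespaces}
{\hfill$\triangle$\par\medskip}
\newcommand{\keybox}[1]{\par\medskip\noindent\fbox{\parbox{0.975\textwidth}{#1}}\par\medskip}

\newcommand{\A}{\mathsf{A}}
\newcommand{\rA}{\mathring{\mathsf{A}}}
\newcommand{\AT}{\mathsf{A}^{\top}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\Sf}{\mathsf{S}}
\newcommand{\Df}{\mathsf{D}^t}
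\newcommand{\Tr}{\mathsf{T}^t}
\newcommand{\Lf}{\mathsf{L}}
\newcommand{\Pf}{\mathsf{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Rs}{\mathsf{R}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\rX}{\mathring{\mathbf{X}}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\rV}{\mathring{\mathbf{V}}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\rB}{\mathring{\mathbf{B}}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\rY}{\mathring{\mathbf{Y}}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\nul}{\mathcal{N}}
\newcommand{\ran}{\mathcal{R}}
\newcommand{\grad}{\operatorname{\mathbf{grad}}}
\newcommand{\curl}{\operatorname{\mathbf{curl}}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
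\newcommand{\norm}[1]{\|#1\|}
\newcommand{\form}[2]{\langle #1\,|\,#2\rangle}

\title{Trace Hilbert Complexes without Regular Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two Hilbert complexes, one extending the other, induce a complex of trace spaces. Hiptmair, Pauly and Schulz made it a Hilbert complex and proved that it is compact, hence Fredholm, assuming two compact regular decompositions and several density conditions. We replace these hypotheses by a necessary and sufficient condition. Every pair has a canonical trace Hilbert complex, which is compact if and only if the Hodge Laplacians of the pair have compact resolvent differences. Its eigenvalues obey sharp inequalities that refine the long exact cohomology sequence, and we determine the closure of the set of all possible triples of spectra. We also settle the question whether both decompositions are needed: given one, the trace complex is compact exactly when a second one exists, possibly with other regular spaces. The three-dimensional de Rham complex serves as a running example.
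\end{abstract}

\maketitle

\section{Introduction}

\subsection{Starting point: the trace de Rham complex}
Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain with boundary $\Gamma$. The pointwise, tangential and normal traces map the de Rham complex onto a complex on $\Gamma$:
\begin{equation}\label{eq:derham}
\begin{array}{ccccc}
H^1(\Omega)&\xrightarrow{\ \grad\ }&\mathbf H(\curl,\Omega)&\xrightarrow{\ \curl\ }&\mathbf H(\dive,\Omega)\\[2pt]
\downarrow&&\downarrow&&\downarrow\\
H^{1/2}(\Gamma)&\xrightarrow{\ \grad_\Gamma\ }&\mathbf H^{-1/2}(\operatorname{curl}_\Gamma,\Gamma)&\xrightarrow{\ \operatorname{curl}_\Gamma\ }&H^{-1/2}(\Gamma).
\end{array}
\end{equation}
The bottom row has two descriptions. It is the quotient of the top row by the subcomplex with homogeneous boundary conditions. It is also the domain complex of a complex of unbounded operators between spaces of order $-1/2$; see \cite{BCS} and, for differential forms, \cite{Weck}. Poincar\'e inequalities and compact embeddings on $\Gamma$ refer to the second description.

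\subsection{Trace Hilbert complexes and earlier work}
Hiptmair, Pauly and Schulz \cite{HPS} carried both descriptions over to a pair of abstract Hilbert complexes $\rA_k\subset\A_k$. The quotient spaces $\T_k=\dom(\A_k)/\dom(\rA_k)$ are always available. For the second description they assume that $\dom(\rA_k^*)$ has a regular decomposition, with regular spaces $\W^+_k$ that imitate $H^1(\Omega)$. Their main theorem \cite[Thm.~7.3, Cor.~7.4]{HPS} states that the resulting trace Hilbert complex has the compactness property, and so is Fredholm, provided that
\begin{itemize}
\item $\dom(\A_k)$ has a second regular decomposition with the same spaces $\W_k^+$,
\item these spaces are compactly embedded, and
\item regular elements with vanishing trace are dense in the kernels of the traces.
\end{itemize}
They leave open whether both decompositions are necessary.

For the Fredholm property alone, one sufficient condition is classical. By the long exact cohomology sequence, two Fredholm complexes have a Fredholm quotient. Versions of that sequence for Hilbert complexes go back to Cheeger and Gromov \cite{CG}. Lott and L\"uck \cite[Thm.~2.3]{LL} and L\"uck and Schick \cite[Thm.~4.11]{LS} compare the spectral density functions in a short exact sequence near zero, up to constants. Compactness, however, concerns the large eigenvalues, and it depends on the choice of base spaces.

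\subsection{Goals, outline, and main results}
We ask what can be said about the trace complex of an \emph{arbitrary} pair $\rA_k\subset\A_k$.

Section~\ref{sec:canon} shows that the quotient complex $(\T_k,\Sf_k)$, with its quotient norms, is the domain complex of exactly one Hilbert complex $\A^\partial_k$. Its base norm is $(\norm\phi^2-\norm{\Sf_k\phi}^2)^{1/2}$. This \emph{canonical trace complex} is an instance of the construction in \cite{HPS}, for regular spaces that every pair possesses (Theorem~\ref{thm:ident}). For the de Rham complex on a smooth domain its base spaces are the classical ones.

In Section~\ref{sec:res} we compute its Hodge Laplacian $\Delta^\partial$. If $\Q$ and $\mathring\Q$ are the Hodge--Dirac operators of the pair, then
\[
(1-\Q)^{-1}-(1-\mathring\Q)^{-1}=U_+(1+\Delta^\partial)^{-1/2}U_-^*
\]
with isometries $U_\pm$. This yields the criterion announced in the abstract, and a criterion for the Fredholm property (Theorem~\ref{thm:crit}). Neither member of the pair has to be Fredholm.

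Section~\ref{sec:spec} is quantitative. Arrange the operators as in the long exact sequence,
\[
\dots,\ \rA_k,\ \A_k,\ \A^\partial_k,\ \rA_{k+1},\ \A_{k+1},\ \dots,
\]
and let $\lambda^{(n)}_j$ be the min-max values of the $n$-th one, defined in \eqref{eq:lambda}. We prove that
\begin{equation}\label{eq:main}
1+\frac1{\lambda^{(n)}_{i+j-1}}\le\Big(1+\frac1{\lambda^{(n-1)}_i}\Big)\Big(1+\frac1{\lambda^{(n+1)}_j}\Big)\qquad(n\in\mathbb Z,\ i,j\ge1).
\end{equation}
In particular, if any two of the three complexes are compact, so is the third. The bound is optimal, and we go on to find all closed conditions that the three spectra satisfy. Up to closure, the sequences $\log(1+1/\lambda_j^{(n)})$ are precisely the spectra of sums $H_{n-1}+H_n$ of positive semidefinite matrices (Theorem~\ref{thm:complete}).

Section~\ref{sec:one} returns to general regular spaces and answers the question in \cite{HPS}. Suppose that only the first compact decomposition is given, with no density condition on the kernels. Then the trace complex of \cite{HPS} is compact if and only if the complex $\A_k$ is, and this happens if and only if a second compact decomposition exists (Theorem~\ref{thm:one}). It can fail.

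\medskip
\begin{center}
\textbf{List of symbols}\\[4pt]
\begin{tabular}{lll}
$\X_k,\ \dd_k$ & domain complex of $\A_k$ & Section~\ref{sec:def}\\
$\Delta_k,\ \V_k$ & Hodge Laplacian and its form domain & Section~\ref{sec:def}\\
$\lambda_j,\ \mu_j$ & min-max values & \eqref{eq:lambda}, \eqref{eq:mu}\\
$\T_k,\ \Sf_k$ & quotient trace spaces and surface operators & Section~\ref{sec:basic}\\
$\W^\partial_k,\ \A^\partial_k$ & canonical trace complex & Theorem~\ref{thm:canon}\\
$\mathbf T_k^-,\ \Df_k$ & trace complex defined by regular spaces & Proposition~\ref{prop:reg}\\
$\Rs,\ \Rs_k$ & resolvent differences & \eqref{eq:R}
\end{tabular}
\end{center}

\section{Hilbert Complexes}

\subsection{Definitions and min-max values}\label{sec:def}
All Hilbert spaces are real. We write $\dom$, $\nul$, $\ran$ for domain, kernel and range, a prime for dual spaces, and $U^\circ$ for the annihilator of $U$.

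A \emph{Hilbert complex} \cite{BL} consists of Hilbert spaces $\W_k$, $k\in\mathbb Z$, and closed, densely defined operators $\A_k$ from $\W_k$ to $\W_{k+1}$ with $\ran(\A_k)\subset\nul(\A_{k+1})$. It has \emph{finite length} if almost all $\W_k$ vanish. Its \emph{domain complex} consists of the spaces $\X_k=\dom(\A_k)$ with the graph inner product and of the bounded maps $\dd_k:\X_k\to\X_{k+1}$ given by $\A_k$. The adjoint $\dd_k^*$ refers to the graph inner products, whereas $\A_k^*$ refers to those of $\W_k$ and $\W_{k+1}$.

The \emph{Hodge Laplacian} $\Delta_k=\A_k^*\A_k+\A_{k-1}\A_{k-1}^*$ is self-adjoint. Its form domain is $\V_k=\dom(\A_k)\cap\dom(\A_{k-1}^*)$, with norm $\norm{(1+\Delta_k)^{1/2}v}_{\W_k}$. The complex is \emph{Fredholm} if all spaces $\nul(\A_k)/\ran(\A_{k-1})$ have finite dimension; its ranges are then closed. It is \emph{compact}, or has the compactness property, if all embeddings $\V_k\hookrightarrow\W_k$ are compact.

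Let $\Lambda_k$ be the part of $\A_k^*\A_k$ in $\nul(\A_{k-1}^*)$. Its min-max values are
\begin{equation}\label{eq:lambda}
\lambda_j(\A_k)=\inf_{\substack{U\subset\dom(\A_k)\cap\nul(\A_{k-1}^*)\\ \dim U=j}}\ \max_{0\ne x\in U}\frac{\norm{\A_kx}^2_{\W_{k+1}}}{\norm x^2_{\W_k}}\in[0,\infty],
\end{equation}
with $\inf\emptyset=\infty$. By the Hodge decomposition, $\Delta_k$ is unitarily equivalent to the direct sum of $\Lambda_k$ and the injective part of $\Lambda_{k-1}$. This gives three standard facts.
\begin{itemize}
\item[(F1)] The complex is Fredholm if and only if for each $k$ some $\lambda_j(\A_k)$ is positive.
\item[(F2)] It is compact if and only if $\lambda_j(\A_k)\to\infty$ as $j\to\infty$, for each $k$.
\item[(F3)] A Fredholm complex is compact if and only if, for each $k$, $\dist_{\W_k}(x_\ell,\nul(\A_k))\to0$ whenever $x_\ell\rightharpoonup0$ in $\X_k$.
\end{itemize}
Indeed, the condition in (F3) says that the injective part of $\Lambda_k$ has compact resolvent.

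A \emph{positive contraction} is a self-adjoint operator with $0\le M\le1$. We put
\begin{equation}\label{eq:mu}
\mu_j(M)=\inf_{\dim U=j}\ \max_{x\in U,\ \norm x=1}(Mx,x),
\end{equation}
and $\mu_j(M)=1$ if the space has dimension less than $j$. These numbers are monotone in $M$ and $1$-Lipschitz in the operator norm. We write $M\sim M'$ if the restrictions of $M$ to $\nul(1-M)^\perp$ and of $M'$ to $\nul(1-M')^\perp$ are unitarily equivalent. In that case $\mu_j(M)=\mu_j(M')$ for all $j$. The polar decomposition shows that
\begin{equation}\label{eq:swap}
1-G^*G\sim1-GG^*\qquad\text{for every contraction }G.
\end{equation}
For a complex of contractions $\dd_k$, let $M(\dd_k)$ be the restriction of $\dd_k^*\dd_k$ to $\ran(\dd_{k-1})^\perp$. Equivalently, $M(\dd_k)$ represents the form $\norm{\dd_kx}^2$ on $\X_k/\overline{\ran(\dd_{k-1})}$.

\subsection{Recovering a Hilbert complex from its domains}
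The next lemma adapts Kaufman's correspondence between closed operators and pure contractions \cite{Kau} to complexes.

\begin{lem}\label{lem:pure}
Let $(\X_k,\dd_k)$ be a complex of Hilbert spaces with $\norm{\dd_kx}<\norm x$ for $x\ne0$. Then it is, isometrically, the domain complex of a Hilbert complex $(\W_k,\A_k)$, unique up to unitary equivalence. There are unitary identifications $\W_k\cong\X_k$ under which
\begin{equation}\label{eq:model}
(1+\Delta_k)^{-1}=1-\dd_k^*\dd_k-\dd_{k-1}\dd_{k-1}^*.
\end{equation}
Moreover, $\mu_j(M(\dd_k))=(1+1/\lambda_j(\A_k))^{-1}$.
\end{lem}

\begin{proof}
In any Hilbert complex $\norm x_{\W_k}^2=\norm x_{\X_k}^2-\norm{\dd_kx}_{\X_{k+1}}^2$, and $\W_k$ is the completion of $\X_k$ in this norm. This proves uniqueness.

For existence, let $G_k=(1-\dd_k^*\dd_k)^{1/2}$. This operator is injective with dense range, and $G_{k+1}\dd_k=\dd_k$. Put $\W_k=\X_k$ and $\A_k=\dd_kG_k^{-1}$ on $\ran(G_k)$. Then $\A_kG_k=G_{k+1}\dd_k$, and the graph norm of $G_kx$ is $\norm x$. Hence $\A_k$ is closed, and the maps $G_k$ identify $(\X_k,\dd_k)$ with the domain complex.

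The polar decomposition of $\dd_k$ gives $(1+\A_k^*\A_k)^{-1}=1-\dd_k^*\dd_k$ and $(1+\A_k\A_k^*)^{-1}=1-\dd_k\dd_k^*$. Since the two summands of $\Delta_k$ act on orthogonal subspaces, \eqref{eq:model} follows. Finally, $\ran(\A_{k-1})=\ran(\dd_{k-1})$, so $M(\dd_k)=\Lambda_k(1+\Lambda_k)^{-1}$.
\end{proof}

\begin{lem}\label{lem:free}
Every Hilbert complex has the following properties.
\begin{itemize}
\item[(i)] $\dom(\Delta_k)\subset\V_k$ is dense in $\X_k$, and $\A_k\dom(\Delta_k)\subset\V_{k+1}$.
\item[(ii)] There are bounded maps $\Lf:\X_k\to\V_k$ and $\Pf:\X_k\to\V_{k-1}$ with $x=\Lf x+\A_{k-1}\Pf x$.
\item[(iii)] Every $\phi\in\X_k'$ satisfies $\norm\phi^2_{\V_k'}=\norm\phi^2_{\X_k'}-\norm{\phi\circ\dd_{k-1}}^2_{\X_{k-1}'}$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), the spectral theorem gives $(1+\varepsilon\Delta_k)^{-1}x\to x$ in $\X_k$ as $\varepsilon\to0$. The inclusion follows from the definition of $\dom(\Delta_k)$. For (ii), take $\Lf=(1+\A_{k-1}\A_{k-1}^*)^{-1}$ and $\Pf=\A_{k-1}^*\Lf$, and note that $\A_k\Lf x=\A_kx$ and $\A_{k-2}^*\Pf x=0$.

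For (iii) we use the model from the previous proof. There $(1+\Delta_k)^{-1/2}=G_k(1-\dd_{k-1}\dd_{k-1}^*)^{1/2}$. So the unit ball of $\V_k$, viewed in $\X_k$, is the image of the unit ball of $\X_k$ under $(1-\dd_{k-1}\dd_{k-1}^*)^{1/2}$. If $\phi=(w,\cdot)_{\X_k}$, we obtain $\norm\phi^2_{\V_k'}=\norm w^2-\norm{\dd_{k-1}^*w}^2$, which is the claim.
\end{proof}

\subsection{Basic setting}\label{sec:basic}
The following assumption is in force from now on.

\begin{assA}
$(\W_k,\rA_k)$ and $(\W_k,\A_k)$ are Hilbert complexes with $\rA_k\subset\A_k$ for all $k$.
\end{assA}

Objects belonging to $\rA_k$ carry a ring, and $\AT_k=\rA_k^*\supset\A_k^*$. Thus $\rV_k=\dom(\rA_k)\cap\dom(\AT_{k-1})$. The trace spaces, with their quotient norms, and the surface operators are
\[
\T_k=\X_k/\rX_k,\qquad \Sf_k:\T_k\to\T_{k+1},\quad \Sf_k[x]=[\A_kx].
\]
The Hilbert trace $\Tr_k:\X_k\to\dom(\AT_k)'$ and the operator $\Df_k:\dom(\AT_k)'\to\dom(\AT_{k+1})'$ are given by
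\[
\langle\Tr_kx,y\rangle=(\A_kx,y)_{\W_{k+1}}-(x,\AT_ky)_{\W_k},\qquad \Df_k\phi=\phi\circ\AT_{k+1}.
\]
We use two results that need only Assumption~A \cite[Prop.~3.4, Thm.~3.10, Lem.~5.4]{HPS}.
\begin{itemize}
\item[(T1)] The map $[x]\mapsto\Tr_kx$ is an isometric isomorphism of $\T_k$ onto $\dom(\A_k^*)^\circ\subset\dom(\AT_k)'$.
\item[(T2)] $\Df_k\Tr_k=-\Tr_{k+1}\A_k$.
\end{itemize}
After reversing the degrees, the \emph{dual pair} $\A_k^*\subset\AT_k$ also satisfies Assumption~A. All results below therefore apply to the dual traces of \cite{HPS} as well.

\section{The Canonical Trace Hilbert Complex}\label{sec:canon}

\subsection{Construction}
The quotient norms already determine base spaces.

\keybox{\begin{theo}\label{thm:canon}
Up to unitary equivalence, there is exactly one Hilbert complex $(\W_k^\partial,\A_k^\partial)$ whose domain complex is isometrically $(\T_k,\Sf_k)$. The space $\W_k^\partial$ is the completion of $\T_k$ in the norm
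\[
\norm\phi^2_{\W_k^\partial}=\norm\phi^2_{\T_k}-\norm{\Sf_k\phi}^2_{\T_{k+1}}.
\]
\end{theo}}

\begin{proof}
Let $x$ be the representative of least norm of $\phi\ne0$. Then $\norm{\Sf_k\phi}\le\norm{\A_kx}_{\W_{k+1}}<\norm x_{\X_k}=\norm\phi$, so Lemma~\ref{lem:pure} applies.
\end{proof}

We call $\A^\partial_k$ the \emph{canonical trace complex} and write $\Delta_k^\partial$ for its Hodge Laplacians.

\subsection{Comparison with regular subspaces}
The next hypothesis consists of parts I and II of Assumption~B in \cite{HPS}.

\begin{assR}
The Hilbert spaces $\W_k^+$ are continuously and densely embedded in $\dom(\AT_{k-1})$. For each $k$ there are bounded maps $\Lf:\dom(\AT_k)\to\W^+_{k+1}$ and $\Pf:\dom(\AT_k)\to\W^+_{k+2}$ with $y=\Lf y+\AT_{k+1}\Pf y$.
\end{assR}

Restriction of functionals then embeds $\dom(\AT_k)'$ in $(\W_{k+1}^+)'$, and by (T1) it embeds $\ran(\Tr_k)$ in
\[
\mathbf T_k^-=\big(\W^+_{k+1}\cap\dom(\A_k^*)\big)^\circ\subset(\W^+_{k+1})'.
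\]
The following is \cite[Thm.~7.1]{HPS} without the further density hypotheses. The argument is essentially the one given there.

\begin{prop}\label{prop:reg}
Under Assumption~R, the spaces $\mathbf T_k^-$ and the operators $\Df_k$ with domains $\ran(\Tr_k)$ form a Hilbert complex. The maps $[x]\mapsto(-1)^k\Tr_kx$ are an isomorphism of $(\T_k,\Sf_k)$ onto its domain complex. In particular, it is Fredholm if and only if the canonical trace complex is.
\end{prop}

\begin{proof}
For $\phi\in\ran(\Tr_k)$, the norms of $\phi$ in $\mathbf T_k^-$ and of $\Df_k\phi$ in $\mathbf T_{k+1}^-$ are bounded by a multiple of $\norm\phi_{\dom(\AT_k)'}$. The identity $\phi(y)=\phi(\Lf y)+(\Df_k\phi)(\Pf y)$ gives the reverse bound. By (T1), the graph norm is thus equivalent to the quotient norm, and $\Df_k$ is closed. The maps in the statement commute with the differentials by (T2).

If $y\in\W_{k+1}^+$ is annihilated by $\ran(\Tr_k)=\dom(\A_k^*)^\circ$, then $y\in\dom(\A_k^*)$. So $y$ is annihilated by all of $\mathbf T_k^-$. By reflexivity and the Hahn--Banach theorem, $\ran(\Tr_k)$ is dense in $\mathbf T_k^-$.
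\end{proof}

\keybox{\begin{theo}\label{thm:ident}
For every pair, the spaces $\W_k^+=\rV_k$ satisfy Assumption~R. With this choice, $(\mathbf T_k^-,\Df_k)$ is unitarily equivalent to the canonical trace complex.
\end{theo}}

\begin{proof}
Apply Lemma~\ref{lem:free} to the complex $\AT_k$, whose form domains are the spaces $\rV_k$. Parts (i) and (ii) give Assumption~R. Part (iii), together with (T1) and (T2), gives
\[
\norm{\Tr_kx}^2_{\mathbf T_k^-}=\norm{\Tr_kx}^2_{\dom(\AT_k)'}-\norm{\Df_k\Tr_kx}^2_{\dom(\AT_{k+1})'}=\norm{[x]}^2_{\T_k}-\norm{\Sf_k[x]}^2_{\T_{k+1}}.
\]
So the isomorphism of Proposition~\ref{prop:reg} extends to a unitary map $\W_k^\partial\to\mathbf T_k^-$.
\end{proof}

\begin{derham}{Classical base spaces}
Let $\A_0,\A_1,\A_2$ be $\grad,\curl,\dive$ with their maximal domains in $L^2$, and let $\rA_k$ be the closures of their restrictions to test functions. If $\Omega$ is bounded and smooth, then $\rV_1$ and $\rV_2$ consist of the $\mathbf H^1$ fields with vanishing tangential and normal trace, respectively \cite[Thms.~2.9, 2.12]{ABDG}. Also $\rV_3=H^1(\Omega)$. The quotients $\rV_{k+1}/(\rV_{k+1}\cap\dom(\A_k^*))$ for $k=0,1,2$ are therefore $H^{1/2}(\Gamma)$, its tangential version $\mathbf H_t^{1/2}(\Gamma)$, and $H^{1/2}(\Gamma)$. By Theorem~\ref{thm:ident}, the spaces $\W_k^\partial$ are their duals $H^{-1/2}(\Gamma)$, $\mathbf H_t^{-1/2}(\Gamma)$ and $H^{-1/2}(\Gamma)$, with equivalent norms.
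\end{derham}

\section{The Trace Laplacian as a Resolvent Difference}\label{sec:res}

Symbols without an index denote Hilbert direct sums over $k$. Since $\A$ vanishes on $\overline{\ran(\A)}$, the Hodge--Dirac operator $\Q=\A-\A^*$ is off-diagonal with respect to $\W=\overline{\ran(\A)}\oplus\nul(\A^*)$. It is skew-selfadjoint, and $\Q^2=-\Delta$. The same holds for $\mathring\Q=\rA-\AT$. Set
\begin{equation}\label{eq:R}
\Rs=(1-\Q)^{-1}-(1-\mathring\Q)^{-1},\qquad \Rs_k=(1+\Delta_k)^{-1}-(1+\mathring\Delta_k)^{-1}.
\end{equation}
As $(1-\Q)^{-1}=(1+\Q)(1+\Delta)^{-1}$, the operator $\Rs_k$ is the block of $\Rs$ that maps $\W_k$ to itself.

\subsection{A resolvent formula}
The next identity is in the spirit of Krein's formula; see \cite{Post} for first order operators. It uses the familiar realization of traces as graph-orthogonal complements, as in \cite{PTW,HPS}.

\keybox{\begin{theo}\label{thm:res}
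There are isometries $U_\pm:\W^\partial\to\W$ such that $\Rs=U_+(1+\Delta^\partial)^{-1/2}U_-^*$.
\end{theo}}

\begin{proof}
Let $\iota,a:\X\to\W$ be the bounded maps $\iota x=x$ and $ax=\A x$. Von Neumann's formulas for the projection onto a graph read
\[
\iota\iota^*=(1+\A^*\A)^{-1},\quad a\iota^*=\A(1+\A^*\A)^{-1},\quad \iota a^*=\A^*(1+\A\A^*)^{-1},\quad aa^*=1-(1+\A\A^*)^{-1}.
\]
They imply
\[
(\iota+a)(\iota-a)^*=(1+\Delta)^{-1}+\Q(1+\Delta)^{-1}=(1-\Q)^{-1}.
\]
The same formula holds for $\mathring\Q$, with $\iota$ and $a$ restricted to $\rX$. Identify $\T$ with the orthogonal complement of $\rX$ in $\X$, and let $\J,\N:\T\to\W$ be the restrictions of $\iota$ and $a$. Subtraction gives
\begin{equation}\label{eq:fact}
\Rs=\Gamma_+\Gamma_-^*,\qquad\Gamma_\pm=\J\pm\N.
\end{equation}
For $x,y\in\T$ we have $(y,\A x)_\W=(y,\dd x)_\X=(y,\Sf x)_\T$, because $\A\A x=0$. Hence
\begin{equation}\label{eq:JN}
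\J^*\J+\N^*\N=1,\qquad\J^*\N=\Sf,\qquad\Gamma_\pm^*\Gamma_\pm=1\pm\F,\quad\text{where }\F=\Sf+\Sf^*.
\end{equation}
Since $\Sf^2=0$, formula \eqref{eq:model} identifies $1-\F^2$ with $(1+\Delta^\partial)^{-1}$. In particular, $1\pm\F$ are injective. So in the polar decompositions $\Gamma_\pm=U_\pm(1\pm\F)^{1/2}$ the factors $U_\pm$ are isometries, and \eqref{eq:fact} becomes $\Rs=U_+(1-\F^2)^{1/2}U_-^*$.
\end{proof}

\subsection{Necessary and sufficient conditions}
We can now decide when the trace complex is compact or Fredholm.

\keybox{\begin{theo}\label{thm:crit}
The canonical trace complex is compact if and only if $(1+\Delta_k)^{-1}-(1+\mathring\Delta_k)^{-1}$ is compact for every $k$.

If the pair has finite length, the canonical trace complex is compact if and only if $\Rs$ is compact. It is then Fredholm if and only if the essential norm of $\Rs$ is less than $1$.
\end{theo}}

Here ``then'' refers only to the assumption of finite length. By Proposition~\ref{prop:reg}, the Fredholm criterion applies to every trace Hilbert complex of \cite{HPS}.

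\begin{proof}
The two statements for finite length follow from Theorem~\ref{thm:res}, because $\Rs$ and $(1+\Delta^\partial)^{-1/2}$ have the same essential norm.

In general, the trace complex is compact if and only if $1-\F^2$ is compact on each $\T_k$. Suppose that this holds, and let $\Pi_k$ be the projection onto $\W_k$. By \eqref{eq:fact} and \eqref{eq:JN},
\[
\Rs^*\Rs\Rs^*=\Gamma_-(1-\F^2)\Gamma_+^*,
\]
and $\Gamma_+^*$ maps $\W_k$ into $\T_{k-1}\oplus\T_k$. So $\Pi_k(\Rs\Rs^*)^2\Pi_k$ is compact. An operator $G$ is compact whenever $G^*G$ is. Using this twice, we find that $\Rs\Rs^*\Pi_k$ and then $\Rs^*\Pi_k$ are compact. Hence so is $\Rs_k$.

Conversely, suppose that $\Rs_k$ and $\Rs_{k+1}$ are compact. Let $\J_k$ and $\N_k$ be the restrictions to $\T_k$, and put $K=\J_k^*\J_k$. By \eqref{eq:fact}, $\Rs_k=\J_k\J_k^*-\N_{k-1}\N_{k-1}^*$. So \eqref{eq:JN} gives
\[
\J_k^*\Rs_k\J_k=K^2-\Sf_{k-1}\Sf_{k-1}^*,\qquad\N_k^*\Rs_{k+1}\N_k=\Sf_k^*\Sf_k-(1-K)^2.
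\]
Modulo compact operators, it follows that $(1-K)^2K^2\equiv\Sf_k^*\Sf_k\Sf_{k-1}\Sf_{k-1}^*=0$. Thus the self-adjoint operator $K(1-K)$ is compact. On $\T_k$ we conclude that
\[
1-\F^2\equiv1-K^2-(1-K)^2=2K(1-K)\equiv0.\qedhere
\]
\end{proof}

\begin{derham}{Exterior domains}
Let $\Omega$ be the exterior of a bounded Lipschitz domain. Dilating a test function shows that $0$ lies in the essential spectra of the Dirichlet and Neumann Laplacians. Neither de Rham complex is Fredholm, so compact regular decompositions do not exist. The trace complex is nevertheless compact, by a cut-off argument that goes back to Birman \cite{Bir}.

Let $\chi\in C_0^\infty(\mathbb R^3)$ equal $1$ near $\mathbb R^3\setminus\Omega$, and let $u=\Rs f$. Then $u=(\A-\AT)u$. The field $(1-\chi)u$ vanishes near $\Gamma$, lies in $\dom(\Q)$, and $(1-\Q)\big((1-\chi)u\big)$ is bounded pointwise by $C|\grad\chi||u|$. Therefore $\norm u_{L^2(\Omega)}\le C\norm u_{L^2(\Omega\cap\operatorname{supp}\chi)}$. By the compactness property on bounded Lipschitz domains \cite{Pic}, both resolvents in \eqref{eq:R} become compact after restriction to $\Omega\cap\operatorname{supp}\chi$. Hence $\Rs$ is compact.
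\end{derham}

\section{The Spectra of the Three Complexes}\label{sec:spec}

For $n=3k,\,3k+1,\,3k+2$, let $\lambda_j^{(n)}$ denote $\lambda_j(\rA_k)$, $\lambda_j(\A_k)$, $\lambda_j(\A_k^\partial)$, and let $M_n$ denote $M(\mathring\dd_k)$, $M(\dd_k)$, $M(\Sf_k)$, respectively. By Lemma~\ref{lem:pure},
\[
\alpha_j^{(n)}:=\log\big(1+1/\lambda_j^{(n)}\big)=-\log\mu_j(M_n)\in[0,\infty].
\]
In a long exact sequence of vector spaces, each dimension is the sum of the ranks of the two adjacent maps. We shall see that each $M_n$ is, in the same way, a product of two factors that it shares with its neighbours.

\subsection{Products of positive contractions}

\begin{lem}\label{lem:prod}
Let $C$ and $D$ be positive contractions on the same space. Then
\begin{gather*}
\mu_j(CD^2C)=\mu_j(DC^2D)\le\min\{\mu_j(C^2),\mu_j(D^2)\},\\
\mu_{i+j-1}(CD^2C)\ge\mu_i(C^2)\,\mu_j(D^2).
\end{gather*}
\end{lem}

\begin{proof}
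After adding an identity summand, we may assume that the space is infinite-dimensional. By norm continuity we may assume that $C$ and $D$ are invertible. Then $(DC)^*DC$ and $DC(DC)^*$ are unitarily equivalent. They are bounded by $C^2$ and $D^2$, respectively, which proves the first line.

For the second we may assume that both factors on the right are positive. Take $0<s<\mu_i(C^2)$ and $0<t<\mu_j(D^2)$. By the max-min principle, $\norm{Cx}^2\ge s\norm x^2$ on a subspace $U$ of codimension at most $i-1$, and $\norm{Dx}^2\ge t\norm x^2$ on a subspace $U'$ of codimension at most $j-1$. Every subspace of dimension $i+j-1$ meets $U\cap C^{-1}U'$ nontrivially, and there $\norm{DCx}^2\ge st\norm x^2$.
\end{proof}

Let $p\le q$ be Hilbert seminorms on a vector space $V$. We write $V_q$ for the Hausdorff completion of $(V,q)$, and $\form pq$ for the positive contraction on $V_q$ that represents $p^2$. We say that $M$ is a \emph{product of $E_1$ and $E_2$} if $M=CD^2C$ for positive contractions with $C^2\sim E_1$ and $D^2\sim E_2$.

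\begin{lem}\label{lem:two}
\emph{(a)} If $p\le r\le q$, then $\form pq$ is a product of $\form rq$ and $\form pr$.

\emph{(b)} Let $M$ be a positive contraction on $\Hs_1\oplus\Hs_2$, and let $E_1$ be its compression to $\Hs_1$. Let $E_2$ be the shorted operator \cite{AT} on $\Hs_2$, given by $(E_2\phi,\phi)=\inf_{z\in\Hs_1}(M(\phi+z),\phi+z)$. Then $M$ is a product of $E_1$ and $E_2$.
\end{lem}

\begin{proof}
(a) The identity of $V$ induces a contraction $V_q\to V_r$ with dense range. Its polar decomposition is $UC$ with $UU^*=1$ and $C^2=\form rq$. Take $D^2=U^*\form prU+1-U^*U$. Then $D^2\sim\form pr$ and $CD^2C=\form pq$.

(b) Let $a$ and $b$ be the restrictions of $(1-M)^{1/2}$ to $\Hs_1$ and $\Hs_2$, so that $aa^*+bb^*=1-M$. Put $C^2=1-aa^*$. By \eqref{eq:swap}, $C^2\sim1-a^*a=E_1$. As $bb^*=C^2-M\le C^2$, Douglas' lemma \cite{Dou} yields a contraction $\beta$ with $b=C\beta$ and $\ran(\beta)\subset\overline{\ran(C)}$. Thus $M=CD^2C$ with $D^2=1-\beta\beta^*\sim1-\beta^*\beta$.

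Let $\phi\in\Hs_2$, and let $x$ range over the whole space and $z$ over $\Hs_1$. Then
\begin{align*}
\norm{\beta\phi}^2&=\sup_x\big\{2(\beta\phi,Cx)-\norm{Cx}^2\big\}=\sup_x\big\{2(b\phi,x)-\norm x^2+\norm{a^*x}^2\big\}\\
&=\sup_{x,z}\big\{2(b\phi+az,x)-\norm x^2-\norm z^2\big\}=\sup_z\big\{\norm{b\phi+az}^2-\norm z^2\big\}\\
&=\norm\phi^2-\inf_z(M(\phi+z),\phi+z).
\end{align*}
Hence $1-\beta^*\beta=E_2$.
\end{proof}

\subsection{Factorization and eigenvalue inequalities}
No closed range hypothesis is needed in the next theorem.

\keybox{\begin{theo}\label{thm:chain}
For every pair there are positive contractions $C_n$, $n\in\mathbb Z$, on one Hilbert space such that
\[
M_n\sim C_{n-1}C_n^2C_{n-1}\qquad\text{for all }n\in\mathbb Z.
\]
\end{theo}}

\begin{proof}
Let $\B_k$ and $\rB_k$ be the closures of $\ran(\dd_{k-1})$ and $\ran(\mathring\dd_{k-1})$ in $\X_k$. All norms and distances refer to the graph norms. With seminorms in $z\in\rX_k$ and in $x\in\X_k$, define
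\begin{align*}
E_{3k-1}&=\form{\dist(z,\B_k)}{\dist(z,\rB_k)},\\
E_{3k}&=\form{\norm{\dd_kz}}{\dist(z,\B_k)},\\
E_{3k+1}&=\form{\dist(\dd_kx,\rB_{k+1})}{\dist(x,\B_k+\rX_k)},\\
\widetilde E_{3k+2}&=\form{\dist(\dd_kx,\rX_{k+1})}{\dist(\dd_kx,\rB_{k+1})}.
\end{align*}
The seminorms are ordered as required, because $\dd_k$ is a contraction that vanishes on $\B_k$ and maps $\rX_k$ into $\rB_{k+1}\subset\rX_{k+1}\cap\B_{k+1}$.

First we compare $\widetilde E_{3k+2}$ and $E_{3k+2}$. Let $G$ be the orthogonal projection onto $\rX_{k+1}\ominus\rB_{k+1}$, restricted to $\B_{k+1}\ominus\rB_{k+1}$. Then $\widetilde E_{3k+2}$ is unitarily equivalent to $1-G^*G$, and $E_{3k+2}$ to $1-GG^*$. So $\widetilde E_{3k+2}\sim E_{3k+2}$.

Next we show that $M_n$ is a product of $E_{n-1}$ and $E_n$. For $n=3k$ and $n=3k+2$ this is Lemma~\ref{lem:two}(a), since
\[
M_{3k}=\form{\norm{\dd_kz}}{\dist(z,\rB_k)},\qquad M_{3k+2}=\form{\dist(\dd_kx,\rX_{k+1})}{\dist(x,\B_k+\rX_k)}.
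\]
For $n=3k+1$, view $M_n$ on $\X_k/\B_k$, and let $\Hs_1$ be the closure of the image of $\rX_k$. The compression to $\Hs_1$ is $E_{3k}$. The complement $\Hs_2$ is isometric to $\X_k/\overline{\B_k+\rX_k}$, and the shorted form is
\[
\inf_{z\in\rX_k}\norm{\dd_k(x+z)}^2=\dist(\dd_kx,\rB_{k+1})^2.
\]
So the shorted operator is $E_{3k+1}$, and Lemma~\ref{lem:two}(b) applies.

We now have $M_n=C_n'(D_n')^2C_n'$ with $(C_n')^2\sim E_{n-1}$ and $(D_n')^2\sim E_n$. Choose an infinite-dimensional Hilbert space $\Hs$ whose dimension is at least that of all spaces involved, and add the identity of $\Hs$ as a summand to each $C_n'$ and $D_n'$. The enlarged operators can be regarded as acting on $\Hs$, and $D_n'$ is then unitarily equivalent to $C_{n+1}'$. Starting from $n=0$ and proceeding in both directions, conjugate each pair $(C_n',D_n')$ by a unitary so that $D_n'=C_{n+1}'$. Take $C_n=D_n'$.
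\end{proof}

\keybox{\begin{cor}\label{cor:weyl}
Every pair satisfies \eqref{eq:main}. Consequently, if two of the complexes $\rA_k$, $\A_k$, $\A_k^\partial$ are compact, so is the third. The same holds for the Fredholm property, and for the property that all resolvents of the Hodge Laplacians lie in a given Schatten class.
\end{cor}}

\begin{proof}
Theorem~\ref{thm:chain} and Lemma~\ref{lem:prod} give
\[
\mu_{i+j-1}(M_n)\ge\mu_i(C_{n-1}^2)\,\mu_j(C_n^2)\ge\mu_i(M_{n-1})\,\mu_j(M_{n+1}),
\]
which is \eqref{eq:main}. The indices $n-1$, $n$, $n+1$ belong to three different complexes. So the statements on compact and Fredholm complexes follow from (F2) and (F1). For Schatten classes, use the consequence
\[
\big(1+\lambda^{(n)}_{2j-1}\big)^{-1}\le\big(1+\lambda^{(n-1)}_j\big)^{-1}+\big(1+\lambda^{(n+1)}_j\big)^{-1}.\qedhere
\]
\end{proof}

\begin{derham}{Explicit surface Poincar\'e inequalities}
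Let $\Omega$ be bounded and convex with diameter $\delta$. By the Payne--Weinberger inequality and Pauly's bounds for the Maxwell constants \cite{Pau}, the numbers $\lambda_2(\A_0)$, $\lambda_1(\rA_1)$, $\lambda_1(\A_1)$ and $\lambda_1(\rA_2)$ are at least $\pi^2/\delta^2$. Apply \eqref{eq:main} with $(n,i,j)=(2,2,1)$ and $(5,1,1)$, and note that $\Sf_0$ annihilates the constants. For the bottom row of \eqref{eq:derham}, with the quotient norms, we obtain
\[
\inf_{c\in\mathbb R}\norm{\phi-c}\le\Big(1+\frac{\delta^2}{\pi^2}\Big)\norm{\grad_\Gamma\phi},\qquad
\inf_\phi\norm{\boldsymbol\psi-\grad_\Gamma\phi}\le\Big(1+\frac{\delta^2}{\pi^2}\Big)\norm{\operatorname{curl}_\Gamma\boldsymbol\psi}.
\]
The constant does not involve the Lipschitz character of $\Gamma$.
\end{derham}

\subsection{Characterization of the possible spectra}
Give $[0,\infty]^{\mathbb Z\times\mathbb N}$ the product topology, and consider three subsets.
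\begin{itemize}
\item $\Sigma$ consists of the families $(\alpha_j^{(n)})$ of all pairs satisfying Assumption~A.
\item $\Sigma_0\subset\Sigma$ consists of the families of those pairs of finite length in which both complexes are exact and compact.
\item $\mathcal K$ consists of the families in which $\alpha^{(n)}$ lists the eigenvalues of $H_{n-1}+H_n$ in decreasing order, followed by zeros. Here the $H_n$ are positive semidefinite real symmetric matrices of an arbitrary common size $N$, and almost all of them vanish.
\end{itemize}

\keybox{\begin{theo}\label{thm:complete}
The sets $\Sigma$, $\Sigma_0$ and $\mathcal K$ have the same closure.
\end{theo}}

We use the solution of Thompson's conjecture by Klyachko \cite{Kly}, in the real form proved in \cite[Thm.~4.2]{AMW}. For $a,b,c\in\mathbb R^N$ it states that the following are equivalent:
\begin{itemize}
\item there are real symmetric $H,H'$ such that $H$, $H'$, $H+H'$ have eigenvalues $a$, $b$, $c$;
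\item there are real $G,G'$ such that $G$, $G'$, $G'G$ have singular values $e^{-a/2}$, $e^{-b/2}$, $e^{-c/2}$.
\end{itemize}
Apply this for each $n$, replace $G$ and $G'$ by $|G^*|$ and $|G'|$, and align consecutive pairs by orthogonal conjugation as in the proof of Theorem~\ref{thm:chain}. It follows that $\mathcal K$ is exactly the set of families
\begin{equation}\label{eq:mult}
\alpha_j^{(n)}=-\log\mu_j(C_{n-1}C_n^2C_{n-1})
\end{equation}
with positive definite contractions $C_n$ on some $\mathbb R^N$, almost all equal to $1$.

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
\textbf{1) The inclusion $\Sigma\subset\overline{\mathcal K}$.}
Take the $C_n$ from Theorem~\ref{thm:chain}. Only finitely many $n$ and $j$ need to be considered at a time. By norm continuity we may assume that the $C_n$ are invertible. For an orthogonal projection $\Pi$ of finite rank, define positive contractions by
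\[
C_{n,\Pi}^2=1-(1-C_n^2)^{1/2}\,\Pi\,(1-C_n^2)^{1/2}\ge C_n^2.
\]
By Lemma~\ref{lem:prod}, $\mu_j(CD^2C)$ is monotone in both $C^2$ and $D^2$. Hence
\[
\mu_j(C_{n-1,\Pi}C_{n,\Pi}^2C_{n-1,\Pi})\ge\mu_j(C_{n-1}C_n^2C_{n-1}).
\]
Along the net of all $\Pi$, we have $C_{n,\Pi}\to C_n$ strongly. Testing \eqref{eq:mu} on a fixed subspace shows that the upper limit of the left side is at most the right side. So the left side converges to the right side. Any finitely many of the $C_{n,\Pi}$ equal the identity on the complement of a common finite-dimensional subspace. Replacing the others by $1$, we obtain approximations of the form \eqref{eq:mult}.

It remains to approximate a family \eqref{eq:mult} by elements of $\Sigma_0$.

\smallskip
\textbf{2) A finite-dimensional model.}
Choose $m$ such that $C_n=1$ unless $-3m\le n\le3m+1$, and put $\hat C_n=(1-C_n^2)^{1/2}$. Let $\Y_k$ be the Euclidean space of quadruples $(b,g,f,h)\in(\mathbb R^N)^4$, where $b=g=0$ unless $-m<k\le m+1$, and $f=h=0$ unless $|k|\le m$. Define
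\begin{align*}
\dd_k(b,g,f,h)&=(C_{3k}f-\hat C_{3k}\hat C_{3k+1}h,\ C_{3k+1}h,\ 0,\ 0),\\
\rY_k&=\Y_k\cap\{(b,\ \hat C_{3k-1}u,\ C_{3k-1}u,\ 0):b,u\in\mathbb R^N\}.
\end{align*}
Then $\Y$ is an exact complex and $\rY$ is an exact subcomplex. The quotient map, in orthonormal coordinates, is
\[
\pi(b,g,f,h)=(w,h),\qquad w=C_{3k-1}g-\hat C_{3k-1}f.
\]
The differential of the quotient is $(w,h)\mapsto(C_{3k+2}C_{3k+1}h,0)$.

Let $|k|\le m$. In the coordinates $u$ and $h$, respectively, we read off
\[
M_{3k}=C_{3k-1}C_{3k}^2C_{3k-1},\qquad M_{3k+2}=C_{3k+1}C_{3k+2}^2C_{3k+1}.
\]
In the coordinates $(f,h)$, multiplication of the blocks gives $M_{3k+1}=1-G^*G$ for the row $G=(\hat C_{3k},\ C_{3k}\hat C_{3k+1})$. In particular $\dd_k$ is a contraction, and by \eqref{eq:swap}
\[
M_{3k+1}\sim1-GG^*=C_{3k}C_{3k+1}^2C_{3k}.
\]
For $|k|>m$ the three operators act on the zero space. So the model has exactly the values \eqref{eq:mult}.

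Now multiply $\dd$ by a number $\theta\in(0,1)$ close to $1$. This changes each $\mu_j(M_n)$ by at most $1-\theta^2$, and by Lemma~\ref{lem:pure} it makes $\Y$ the domain complex of a Hilbert complex. However, $\rY$ is not dense in $\Y$, so Assumption~A fails. The last step repairs this.

\smallskip
\textbf{3) Making the subcomplex dense.}
Let $\Theta=\diag(1,2,3,\dots)$ in $\ell^2$ and $t>0$. Consider the exact, compact Hilbert complex
\[
\ell^2\xrightarrow{\ u\mapsto(t\Theta u,0)\ }\ell^2\oplus\ell^2\xrightarrow{\ (v,v')\mapsto t\Theta v'\ }\ell^2.
\]
All its min-max values are at least $t^2$. The functionals
\[
\eta_1(v,v')=\sum_i\Big(\frac{v_i}i+v_i'\Big),\qquad\eta_0(u)=\eta_1(t\Theta u,0)=t\sum_iu_i
\]
are bounded in the graph norms but unbounded in the $\ell^2$ norms. Their kernels are therefore dense in the $\ell^2$ spaces.

For each $|k|\le m$ and each standard basis vector $e$ of $\mathbb R^N$, take a copy of this complex in degrees $k,k+1,k+2$, and put $y=(0,0,0,e)\in\Y_k$. Map its domain complex to $\Y$ by
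\[
u\mapsto\eta_0(u)\,y,\qquad(v,v')\mapsto\eta_1(v,v')\,\dd_ky,
\]
and by zero in degree $k+2$. Let $\Z$ be the direct sum of these finitely many domain complexes, and let $\tau:\Z\to\Y$ be the resulting bounded cochain map. Its kernel is dense in the base spaces of $\Z$. Moreover $\rY+\tau\Z=\Y$, since the vectors $\pi y$ and $\pi\dd_ky$ span the quotient.

Let $\A$ be the direct sum of the two Hilbert complexes, so that $\X=\Y\oplus\Z$. For $\varepsilon>0$, define a cochain automorphism of $\X$ and a closed subcomplex by
\[
\Phi_\varepsilon(y,z)=(y+\varepsilon\tau z,\,z),\qquad\rX=\Phi_\varepsilon(\rY\oplus\Z).
\]
This subcomplex contains $\{0\}\oplus\nul(\tau)$ and projects onto $\Y$. It is therefore dense in the base spaces, and the restriction $\rA$ of $\A$ to $\rX$ satisfies Assumption~A. Both complexes are exact and of finite length. The complex $\A$ is compact and the trace spaces are finite-dimensional, so $\rA$ is compact by Corollary~\ref{cor:weyl}.

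The norms of $\Phi_\varepsilon^{\pm1}$, and of the induced maps between subcomplexes and between quotients, are at most $1+\varepsilon\norm\tau$. Up to a factor $(1+\varepsilon\norm\tau)^4$, the numbers $\mu_j(M_n)$ of our pair thus agree with those of $\rY\oplus\Z\subset\Y\oplus\Z$. The latter differ from those of $\rY\subset\Y$ by at most $(1+t^2)^{-1}$. Choosing first $\theta$ close to $1$, then $t$ large, and then $\varepsilon$ small, we obtain $\mathcal K\subset\overline{\Sigma_0}$.
\end{proof}

\begin{rem}
Inequality \eqref{eq:main} is optimal for all $n,i,j$ and all finite positive values of $\alpha_i^{(n-1)}=a$ and $\alpha_j^{(n+1)}=b$, even for exact compact pairs. Take
\[
H_{n-1}=\diag(\underbrace{a+b,\dots,a+b}_{i-1},\underbrace{0,\dots,0}_{j-1},a),\qquad H_n=(a+b)\,1-H_{n-1},
\]
and let all other matrices vanish. This element of $\mathcal K$ has the prescribed values and $\alpha^{(n)}_{i+j-1}=a+b$.
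\end{rem}

\begin{rem}
By Theorem~\ref{thm:complete}, a closed condition on the three spectra holds for all pairs if and only if it holds on $\mathcal K$. For example, Ky Fan's inequality gives
\[
\sum_{j\le r}\alpha_j^{(n)}\le\sum_{j\le r}\big(\alpha_j^{(n-1)}+\alpha_j^{(n+1)}\big).
\]
For fixed size and length, the cones that make up $\mathcal K$ were described by Horn type inequalities by Chindris \cite{Chi}, who met them in the study of long exact sequences of finite abelian $p$-groups.

The closure in the theorem cannot be omitted. If only $H_1$ is nonzero, then all $\lambda_j(\rA_k)$ would be infinite. This forces $\W_k=\overline{\ran(\rA_{k-1})}$ and hence $\rA_k=0$ for all $k$. Then $\W=\{0\}$, which contradicts $\alpha_1^{(1)}>0$.
\end{rem}

\section{Compactness with One Regular Decomposition}\label{sec:one}

We return to the complex $(\mathbf T_k^-,\Df_k)$ for arbitrary regular spaces satisfying Assumption~R, and add the compactness hypothesis of \cite{HPS}.

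\begin{assK}
The embeddings $\W_k^+\hookrightarrow\W_k$ are compact.
\end{assK}

For comparison, the hypotheses of \cite[Thm.~7.3]{HPS} require the following of a single family $\W_k^+$.
\begin{itemize}
\item[(H1)] Assumptions R and K hold both for the pair and for the dual pair. Thus there is also a bounded decomposition $\dom(\A_k)=\W_k^++\A_{k-1}\W_{k-1}^+$.
\item[(H2)] The space $\{x\in\W_k^+:\A_kx\in\W^+_{k+1}\}$ is dense in $\dom(\A_k)$, and likewise for $\AT_k$.
\item[(H3)] The intersections of $\W_k^+$ with $\dom(\rA_k)$ and $\dom(\A_{k-1}^*)$ are dense in these spaces.
\item[(H4)] $\W_k^+$ is dense in $\dom(\A_k)\cap\dom(\AT_{k-1})$.
\end{itemize}

\keybox{\begin{theo}\label{thm:one}
Under Assumptions R and K, the following are equivalent.
\begin{itemize}
\item[(a)] The trace Hilbert complex $(\mathbf T_k^-,\Df_k)$ is compact.
\item[(b)] The complex $\A_k$ is compact.
\item[(c)] The canonical trace complex is compact.
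\item[(d)] The dual pair satisfies Assumptions R and K for some family of regular spaces.
\item[(e)] Some family of regular spaces satisfies \emph{(H1)--(H4)}.
\end{itemize}
\end{theo}}

\begin{proof}
First, $\rA_k$ is compact, as in \cite[Lem.~7.2]{HPS}. Indeed, if $y_\ell\rightharpoonup0$ in $\rV_{k+1}$, then Assumption~K gives
\[
\norm{y_\ell}_{\W_{k+1}}^2=(y_\ell,\Lf y_\ell)_{\W_{k+1}}+(\rA_{k+1}y_\ell,\Pf y_\ell)_{\W_{k+2}}\to0.
\]
Corollary~\ref{cor:weyl} now shows that (b) and (c) are equivalent. The same computation for the dual pair shows that (d) implies (b). Clearly (e) implies (d).

\smallskip
\emph{(b) implies (a).} The trace complex is Fredholm by Corollary~\ref{cor:weyl} and Proposition~\ref{prop:reg}, so we may use (F3). A weakly null sequence in its domain has the form $\Tr_kx_\ell$ with $x_\ell\rightharpoonup0$ in $\X_k$. Let $x_\ell'$ be the component of $x_\ell$ orthogonal to $\nul(\A_k)$. Then $\Tr_k(x_\ell-x_\ell')\in\nul(\Df_k)$ by (T2), and $x_\ell'\to0$ in $\W_k$ by (b). Therefore
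\[
\dist_{\mathbf T_k^-}(\Tr_kx_\ell,\nul(\Df_k))\le\norm{\Tr_kx_\ell'}_{\mathbf T_k^-}\le\sup_{\norm y_{\W^+_{k+1}}\le1}|(\A_kx_\ell,y)_{\W_{k+1}}|+C\norm{x_\ell'}_{\W_k}.
\]
The supremum tends to zero by Assumption~K.

\smallskip
\emph{(a) implies (b).} Now $\A_k$ is Fredholm by Proposition~\ref{prop:reg} and Corollary~\ref{cor:weyl}. Let $x_\ell\rightharpoonup0$ in $\X_k$, and define $x_\ell'$ as before. Since $\ran(\A_k^*)$ is closed, $x_\ell'=\A_k^*u_\ell$ with $u_\ell$ bounded in $\dom(\A_k^*)$. Decompose $u_\ell=\Lf u_\ell+\AT_{k+1}\Pf u_\ell$. By (T1), $\Tr_kx_\ell$ annihilates $u_\ell$, so
\[
(\A_kx_\ell,\AT_{k+1}\Pf u_\ell)_{\W_{k+1}}=\langle\Tr_kx_\ell,\AT_{k+1}\Pf u_\ell\rangle=-\langle\Tr_kx_\ell,\Lf u_\ell\rangle.
\]
Consequently,
\[
\norm{x_\ell'}^2_{\W_k}=(\A_kx_\ell,u_\ell)_{\W_{k+1}}=(\A_kx_\ell,\Lf u_\ell)_{\W_{k+1}}-\langle\Tr_kx_\ell,\Lf u_\ell\rangle.
\]
The first term on the right tends to zero by Assumption~K. Every $\zeta\in\nul(\Df_k)$ satisfies
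\[
\langle\zeta,\Lf u_\ell\rangle=\langle\zeta,u_\ell\rangle-\langle\Df_k\zeta,\Pf u_\ell\rangle=0.
\]
So the second term is bounded by $C\dist_{\mathbf T_k^-}(\Tr_kx_\ell,\nul(\Df_k))$, which tends to zero by (a) and (F3). Applying (F3) to $\A_k$ gives (b).

\smallskip
\emph{(b) implies (e).} Let $\widetilde\W_k^+=\V_k+\rV_k$, with the Hilbert norm it inherits as a quotient of $\V_k\oplus\rV_k$. It embeds continuously in $\dom(\A_k)\cap\dom(\AT_{k-1})$. It embeds compactly in $\W_k$, because both complexes are compact. Lemma~\ref{lem:free}, applied to $\A_k$, $\rA_k$ and their adjoints, gives (H1)--(H3).

For (H4), let $u\in\dom(\A_k)\cap\dom(\AT_{k-1})$ satisfy
\[
(u,v)+(\A_ku,\A_kv)+(\AT_{k-1}u,\AT_{k-1}v)=0\qquad\text{for all }v\in\V_k\cup\rV_k.
\]
The projection $v$ of $u$ onto $\nul(\A_{k-1}^*)$ lies in $\V_k$ and has $\A_kv=\A_ku$. Testing with it gives $\A_ku=0$. Likewise, testing with the projection of $u$ onto $\nul(\rA_k)$, which lies in $\rV_k$, gives $\AT_{k-1}u=0$. Then $u$ is orthogonal in $\W_k$ to the dense subspace $\V_k$, so $u=0$.
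\end{proof}

\begin{rem}
The equivalent conditions can fail, even if all the hypotheses that \cite{HPS} attaches to the first decomposition hold. Let $\W_0=\W_1=L^2(\Omega)$ for the unit ball $\Omega\subset\mathbb R^3$, and let the other spaces vanish. Let $\rA_0$ be $\dive\grad$ on $H^2(\Omega)\cap H_0^1(\Omega)$, and let $\A_0$ be the same expression on its maximal domain in $L^2(\Omega)$. Since $\rA_0$ is self-adjoint, $\rV_0=\rV_1=H^2(\Omega)\cap H^1_0(\Omega)$.

The spaces $\W_k^+=\rV_k$ satisfy Assumptions R and K, and (H2) for $\AT_k$. They also satisfy (H3) for $\A_{k-1}^*$, because $\dom(\A_0^*)\subset\rV_1$ and $\rV_0$ is dense in $\W_0$. But $\T_1=\{0\}$, while the harmonic polynomials inject into $\T_0$. So the trace complex is not even Fredholm.
\end{rem}

\section{Conclusion}

A trace Hilbert complex needs no data beyond the pair $\rA_k\subset\A_k$. It is compact exactly when passing from one complex to the other perturbs the resolvents of the Hodge Laplacians compactly. Once one compact regular decomposition is given, the existence of a second is equivalent to compactness of the trace complex, although the regular spaces may have to be changed.

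The eigenvalue bounds apply to any nested pair, including the elasticity and biharmonic complexes and pairs of mixed boundary conditions. Theorem~\ref{thm:complete} shows that better bounds must use more than Assumption~A. It describes the possible spectra up to closure and for complexes of unrestricted length. We have not determined which infinite sequences are attained exactly, nor the additional constraints that arise when the length is prescribed.

\end{document}
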